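\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\FF{\mathbb{F}}
\def\LL{\mathbb{L}}
\def\AA{\mathbb{A}}
\def\OO{\mathcal{O}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Mat{\mathrm{Mat}}
\def\Aut{\mathrm{Aut}}
\def\Mst{\mathrm{M}_{\mathrm{st}}}
\def\bd{\mathbf{d}}
\def\bn{\mathbf{n}}
\def\bP{\mathbf{P}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}

\title{Resolutions of modular vector invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We resolve the singularities of the vector invariants of $\GL_n(\FF_q)$ in the defining characteristic, for all $n$, all $q$ and any number $m$ of vectors. We do the same for every subgroup containing a Sylow $p$-subgroup. For the full group the resolution is a moduli space of framed Frobenius modules. A singular member of this family has a crepant resolution if and only if $m=n(q-1)$. This gives crepant resolutions of wild quotients by infinitely many finite simple groups.

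We also determine which members are log terminal and find a product formula for their stringy motives. This answers Yasuda's questions on crepant resolutions, rationality and duality for these representations. It also yields a mass formula for mod $p$ Galois representations of local function fields in every dimension.
\\~\\
\noindent 2020 Mathematics Subject Classification:\\
14E15, 14E16 (Primary) 13A50, 11S15 (Secondary)
\end{abstract}

\tableofcontents

\section{Introduction}
Let $q$ be a power of a prime $p$ and let $k$ be a perfect field containing $\FF_q$. The group $G=\GL_n(\FF_q)$ acts by left multiplication on the affine space $W$ of $n\times m$ matrices over $k$. The functions on the quotient
\[X=W/G\]
are the \emph{vector invariants} of $G$. For $m=1$, Dickson \cite{Dickson} showed that they form a polynomial ring. For larger $m$ they are among the basic difficult examples of modular invariant theory, see \cite{Richman, CW}.

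In characteristic zero, the geometry of a linear quotient singularity is controlled by the eigenvalues of the group elements. When $p$ divides the order of the group, even the existence of a resolution is a problem. Yasuda \cite[Sections 3--6]{Yopen} asks the following about such \emph{wild} quotients.
\begin{itemize}
\item When are they log canonical, log terminal, canonical or terminal?
\item When do they have a crepant resolution, and can it be constructed as a moduli space?
\item Is the stringy motive a rational function in a root of the class $\LL$ of the affine line, and does it satisfy duality?
\end{itemize}
We answer all of these questions for $X$. For arbitrary finite groups, we do not settle them or the existence of resolutions.

\subsection*{The resolution}
The stack $[W/G]$ is smooth, but has large wild stabilizers. We enlarge it to a smooth Artin stack and then select a different open substack, in which all stabilizers are trivial.

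A $G$-torsor is the same as a vector bundle $M$ of rank $n$ with a $q$-linear operator $\varphi$ whose linearization is invertible. A point of $[W/G]$ is such a pair together with $m$ sections of $M$. We drop the condition of invertibility and require instead that the sections generate $M$ under $\varphi$. Let $Y$ be the resulting moduli space.

\begin{theorem}[see Theorems \ref{thm:res} and \ref{thm:log}]\label{intro:res}
The space $Y$ is a smooth variety with a projective birational morphism $\pi:Y\to X$. For every subgroup $H\subseteq G$ of index prime to $p$, the quotient $W/H$ has a projective resolution which is an isomorphism outside a simple normal crossings divisor.
\end{theorem}

The second statement includes $\SL_n(\FF_q)$, all parabolic subgroups and the group of unitriangular matrices.

\subsection*{Crepant resolutions}
For $m\ge2$, the morphism $\pi$ contracts a single prime divisor, of discrepancy
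\begin{equation}\label{eq:a}
a=\frac{m}{q-1}-n .
\end{equation}
This number determines the class of the singularities.

\begin{theorem}[see Section \ref{sec:disc}]\label{intro:crep}
Assume that $m\ge2$ and that $G$ is nontrivial.
\begin{enumerate}
\item[a)] The variety $X$ is log canonical if and only if $m\ge(n-1)(q-1)$, and log terminal if and only if this inequality is strict.
\item[b)] It is canonical if and only if $m\ge n(q-1)$, and terminal if and only if this inequality is strict.
\item[c)] It has a crepant resolution if and only if $m=n(q-1)$. In this case $Y$ is its only projective crepant resolution, and the Euler characteristic of $Y$ is $\binom{nq-1}{n}$.
\end{enumerate}
\end{theorem}

For instance, the quotient of the space of $n\times n$ matrices by $\GL_n(\FF_2)$ has a crepant resolution in characteristic $2$. These groups are simple for $n\ge3$.

\subsection*{Stringy motives and a mass formula}
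Both remaining results are expressed by the rational function
\begin{equation}\label{eq:Z}
Z_n(L,y)=\frac{1-y^{q-1}}{1-y}\;\prod_{i=1}^{n-1}\frac{1-L^iy^q}{1-L^iy}.
\end{equation}
Let $\Mst(X)$ be the stringy motive of $X$, and let $\Mst(X)_o$ be its part over the image $o$ of the origin.

\begin{theorem}[see Section \ref{sec:stringy}]\label{intro:st}
Assume that $m\ge2$ and $m>(n-1)(q-1)$, and put $y=\LL^{-m/(q-1)}$. Then
\[\Mst(X)=\LL^{mn}Z_n(\LL,y),\qquad \Mst(X)_o=y\,\Mst(X).\]
In particular $\Mst(X)_o=\LL^{mn}\,\Mst(X)^\vee$, where $\vee$ replaces $\LL$ by $\LL^{-1}$.
\end{theorem}

Now let $K=\FF_Q((t))$ with $\FF_q\subseteq\FF_Q$. A continuous representation $\rho:\mathrm{Gal}(K^s/K)\to G$ corresponds to a Frobenius module over $K$, which has a largest $\varphi$-stable lattice. Let $d(\rho)\ge0$ be the valuation of the determinant of $\varphi$ on this lattice, and let $\Aut(\rho)$ be the centralizer of the image of $\rho$ in $G$.

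\begin{theorem}[see Section \ref{sec:mass}]\label{intro:mass}
Summing over conjugacy classes of representations, we have the equality of power series
\[\sum_\rho\frac{y^{d(\rho)}}{|\Aut(\rho)|}=Z_n(Q,y).\]
\end{theorem}

\subsection*{Relations to other work}
Resolution of singularities is known in dimension at most three \cite{CP}. In arbitrary dimension, Fan and Li \cite{FanLi} resolve linear quotients by a cyclic group of order $p$, and Posva, R\"osler and Yasuda \cite{PRY} resolve linear quotients by $\alpha_p$. In Theorem \ref{intro:res}, the Sylow $p$-subgroups have unbounded order, exponent and nilpotency class.

The crepant resolutions of wild quotients listed in \cite[Section 4]{Yopen} come from Hilbert schemes of points on surfaces \cite{KT} or have dimension at most three. A four-dimensional example is given in \cite{Fan}. The closest precedent for our results is the work of Wood and Yasuda \cite{WY}. They relate the Hilbert scheme of the plane to the mass formula of Bhargava and Kedlaya \cite{Bhargava, Kedlaya} for symmetric groups. The space $Y$ plays the same role for $\GL_n(\FF_q)$.

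The description of torsors by Frobenius modules goes back to Lang and Katz \cite{Lang, Katz}. Modules with a non-invertible operator appear in Drinfeld's work on finite group schemes \cite{Drinfeld}. Our stability condition and affine charts are Frobenius-linear versions of those used for controllable linear systems \cite{HK}. The measure-theoretic argument in Section \ref{sec:mass} follows Yasuda's proof of the wild McKay correspondence \cite{Ypadic}.

\subsection*{Structure of the paper}
Section \ref{sec:stack} introduces framed Frobenius modules and computes the classes of their moduli spaces. In Section \ref{sec:main} we construct the resolutions and deduce the results above. Section \ref{sec:prev} compares them with known special cases. Appendix \ref{app} contains the interpolation identity used to evaluate the stringy motive.

\section{The stack of Frobenius modules}\label{sec:stack}
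We fix $n,m\ge1$. For a matrix $g$, we write $g^{(q)}$ for the matrix of $q$-th powers of its entries.

\begin{definition}
A \emph{Frobenius module} of rank $n$ on a $k$-scheme $S$ is a locally free sheaf $M$ of rank $n$ with an additive map $\varphi:M\to M$ such that $\varphi(cx)=c^q\varphi(x)$. We write $\Phi:F^*M\to M$ for its linearization, where $F$ is the $q$-power Frobenius of $S$. The module is \emph{\'etale} if $\Phi$ is invertible. A \emph{framing} is a tuple $s=(s_1,\dots,s_m)$ of sections of $M$.
\end{definition}

Let $\bd=(d_1,\dots,d_\ell)$ be a tuple of positive integers with sum $n$. A \emph{flag of type $\bd$} is a filtration of $M$ by $\varphi$-stable subbundles with graded pieces of ranks $d_i$. Let $\mathfrak p\subseteq\Mat_n$ be the corresponding space of block upper triangular matrices, let $\bP$ be its group of invertible elements and put $P=\bP(\FF_q)$. For $\bd=(n)$ we have $P=G$.

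In a basis adapted to the flag, $\varphi(x)=Ax^{(q)}$ with $A\in\mathfrak p$. Thus framed Frobenius modules with a flag of type $\bd$ form the smooth irreducible stack
\begin{equation}\label{eq:stack}
\mathfrak F_\bd=[(\mathfrak p\times W)/\bP],\qquad g\cdot(A,s)=\bigl(gA(g^{(q)})^{-1},\,gs\bigr).
\end{equation}

\subsection{\'Etale modules and lattices}
By Lang's theorem \cite{Lang}, the map $\bP\to\bP$, $g\mapsto g(g^{(q)})^{-1}$, is a $P$-torsor. Hence $w\mapsto(1,w)$ identifies $[W/P]$ with the open substack of \'etale modules in $\mathfrak F_\bd$.

In particular, an \'etale module $M$ over a field $K$ has a trivialization
\[\lambda:M\otimes_KK^s\xrightarrow{\sim}(K^s)^n,\qquad \lambda(\varphi x)=\lambda(x)^{(q)},\]
which is unique up to $G$. The Galois action on trivializations gives a bijection between isomorphism classes of \'etale modules and conjugacy classes of representations $\rho$. It identifies $\Aut(M,\varphi)$ with $\Aut(\rho)$. A framing $s$ corresponds to the matrix $w=\lambda(s)$.

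\begin{lemma}\label{lem:lattice}
Let $R$ be a normal Noetherian domain containing $k$, with fraction field $K$, and let $M$ be an \'etale module over $K$. Put
\[M^+=\{x\in M:\text{ all coordinates of }\lambda(x)\text{ are integral over }R\}.\]
Then $M^+$ spans $M$, and it is the largest finitely generated $\varphi$-stable $R$-submodule of $M$.
\end{lemma}
\begin{proof}
The map $\lambda$ is defined over a finite separable extension of $K$, in which the integral closure $R'$ of $R$ is finite over $R$. Since $M^+$ embeds in $(R')^n$, it is finitely generated. It is $\varphi$-stable and contains a nonzero multiple of every nonzero element of $M$.

Suppose that $e_1,\dots,e_h$ generate a $\varphi$-stable submodule, say $\varphi(e_i)=\sum_jc_{ij}e_j$ with $c_{ij}\in R$. Fix one coordinate of $\lambda$ and let $z_i$ be its value at $e_i$. Then $z_i^q=\sum_jc_{ij}z_j$. By induction on the degree, $R[z_1,\dots,z_h]$ is spanned over $R$ by the monomials with all exponents less than $q$. So each $z_i$ is integral, and $e_i\in M^+$.
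\end{proof}

For a discrete valuation ring, $M^+$ is the tuning module of \cite{WY} for the standard representation.

\subsection{Stable framed modules}
\begin{definition}
A framed module is \emph{stable} if the sections $\varphi^i(s_j)$, for $i\ge0$ and $1\le j\le m$, generate $M$. We denote the open substack of stable objects by $Y_\bd\subseteq\mathfrak F_\bd$. For $\bd=(n)$ we write $Y=Y_n$.
\end{definition}

Let $W^\circ\subseteq W$ be the open set of matrices whose rows are linearly independent over $\FF_q$. Its complement is a finite union of linear subspaces of codimension $m$. The group $G$ acts freely on $W^\circ$.

\begin{proposition}\label{prop:smooth}
The stack $Y_\bd$ is a smooth irreducible quasi-projective scheme of dimension $mn$. Its open subscheme of \'etale modules is $W^\circ/P$.
\end{proposition}
\begin{proof}
We first treat $Y$. Given nonnegative integers $\bn=(n_1,\dots,n_m)$ with sum $n$, let $U_\bn\subseteq Y$ be the open substack where
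\begin{equation}\label{eq:basis}
\varphi^i(s_j),\qquad 1\le j\le m,\quad 0\le i<n_j,
\end{equation}
is a basis. An object of $U_\bn$ is determined, up to unique isomorphism, by the coordinates of the $m$ vectors $\varphi^{n_j}(s_j)$ in this basis. These coordinates are arbitrary. Indeed, they specify $s_j$ if $n_j=0$, and otherwise the value of $\varphi$ on the last vector of the $j$-th chain. Thus $U_\bn\cong\AA^{mn}$.

Consider a stable module over a field, and let $M_j$ be the smallest $\varphi$-stable subspace containing $s_1,\dots,s_j$. Put $n_j=\dim M_j/M_{j-1}$. In this quotient, once an iterate of $s_j$ lies in the span of the earlier ones, that span is $\varphi$-stable. So the first $n_j$ iterates form a basis, and the module lies in $U_\bn$. Hence the $U_\bn$ cover $Y$, which is therefore a smooth scheme.

The sections $\varphi^i(s_j)$ with $0\le i\le n$ define a morphism from $Y$ to the Grassmannian of rank $n$ quotients of $\OO^{m(n+1)}$. Each $U_\bn$ is the preimage of a standard chart, and its coordinates occur among the coordinates of that chart. So this morphism is an immersion.

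The stack $Y_\bd$ is a closed subscheme of a flag bundle over $Y$. It is smooth and irreducible of dimension $mn$ by \eqref{eq:stack}. Finally, a Frobenius-stable subspace of $\kappa^n$, for $\kappa$ algebraically closed, is defined over $\FF_q$. Thus $(1,w)$ is unstable exactly when a nonzero row vector over $\FF_q$ annihilates $w$.
\end{proof}

\subsection{The stratification by corank}
Let $Y_n^{(r)}\subseteq Y_n$ be the locus where $\Phi$ has corank $r$. Let $N_n\subseteq Y_n$ be the reduced closed subscheme where $\varphi$ is nilpotent, and put $N_n^{(r)}=N_n\cap Y_n^{(r)}$. Both $Y_0$ and $N_0$ denote a point. Square brackets denote classes in the Grothendieck ring of varieties, and $\gb{r}{j}$ is the Gaussian binomial coefficient in $\LL$.

\begin{proposition}\label{prop:moments}
We have
\[[Y_n]=\LL^n\gb{n+m-1}{n},\qquad [N_n]=\gb{n+m-1}{n}.\]
Moreover, for $0\le j\le n$,
\begin{equation}\label{eq:moments}
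\sum_r\gb{r}{j}[Y_n^{(r)}]=\gb{m}{j}[Y_{n-j}],\qquad
\sum_r\gb{r}{j}[N_n^{(r)}]=\gb{m}{j}[N_{n-j}].
\end{equation}
\end{proposition}
\begin{proof}
Stratify $Y_n$ by the numbers $n_i=\dim M_i/M_{i-1}$ from the preceding proof. The stratum of $\bn$ is the linear subspace of $U_\bn$ where each $\varphi^{n_i}(s_i)$ lies in the span of the first $i$ chains of \eqref{eq:basis}. Its dimension is
\[\sum_{i=1}^m(n_1+\dots+n_i)=n+\sum_{i=1}^m(m-i)n_i .\]
On this stratum, $\varphi$ is nilpotent if and only if it is nilpotent on each $M_i/M_{i-1}$. This means that $\varphi^{n_i}(s_i)\in M_{i-1}$ for all $i$, which is the vanishing of $n$ coordinates. The first two formulas follow from the standard identity $\sum_\bn\LL^{\sum_i(m-i)n_i}=\gb{n+m-1}{n}$.

Let $T$ be the scheme of stable framed modules together with a subbundle $M'\subseteq M$ of corank $j$ containing $\varphi(M)$. Over $Y_n^{(r)}$ it is the Grassmann bundle of rank $j$ quotients of $\operatorname{coker}\Phi$. Hence $[T]$ is the first sum in \eqref{eq:moments}.

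By stability, the framing induces a surjection $\OO^m\to M/M'$. This maps $T$ to a Grassmannian of class $\gb{m}{j}$. The map is equivariant for the action of $\GL_m$ on framings, so it is Zariski locally trivial. Consider the fibre where $s_{j+1},\dots,s_m\in M'$. There
\[M=M'\oplus\OO s_1\oplus\dots\oplus\OO s_j,\]
and the data are equivalent to the framed module
\[\bigl(M',\varphi|_{M'};\ \varphi(s_1),\dots,\varphi(s_j),s_{j+1},\dots,s_m\bigr).\]
This module is stable, or nilpotent, exactly when $M$ is. So the fibre is $Y_{n-j}$ and its nilpotent locus is $N_{n-j}$. This proves \eqref{eq:moments}.
\end{proof}

\section{Resolutions and the stringy motive of the quotient}\label{sec:main}
\subsection{Construction of the resolutions}
\begin{theorem}\label{thm:res}
The inclusion $W^\circ/P\subseteq W/P$ extends to a projective morphism
\[\pi:Y_\bd\to W/P,\]
which is an isomorphism over $W^\circ/P$.
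\end{theorem}
\begin{proof}
Let $\operatorname{Spec}R\subseteq Y_\bd$ be a nonempty affine open set, with function field $K$. The universal module over $R$ is a finitely generated $\varphi$-stable submodule of an \'etale module over $K$. Choose $\lambda$ compatible with the flag. By Lemma \ref{lem:lattice}, the entries of $w=\lambda(s)$ are integral over $R$. For $f\in k[W]^P$, the element $f(w)\in K$ is therefore integral over $R$, and so lies in $R$. This defines $\pi$.

Since $Y_\bd$ is quasi-projective, it remains to prove properness. It suffices to check the valuative criterion for discrete valuation rings $R$ whose generic point maps to the dense open set $W^\circ/P$. So let $(M,s)$ be a stable \'etale module with a flag over the fraction field of $R$, and assume that its image in $W/P$ extends to $R$.

As $W\to W/P$ is finite, the entries of $\lambda(s)$ are integral over $R$. Thus $s_j\in M^+$ for all $j$, and
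\[\sum_{i,j}R\,\varphi^i(s_j)\subseteq M^+\]
is finitely generated. It spans $M$, so it is a stable framed module of rank $n$ over $R$. Intersecting the flag with this lattice gives a flag of $\varphi$-stable subbundles. This is the required $R$-point of $Y_\bd$.

Over $W^\circ/P$, the separated morphism $\pi$ has a section with dense open image. Hence it is an isomorphism there.
\end{proof}

To obtain normal crossings we use the classical resolution of the determinant, see \cite{Vainsencher}. Let $\widetilde{\Mat}_d\to\Mat_d$ be obtained by blowing up the strict transforms of the loci of corank at least $d,d-1,\dots,2$, in this order. This morphism is projective and $\GL_d\times\GL_d$-equivariant.

\begin{lemma}\label{lem:coll}
The variety $\widetilde{\Mat}_d$ is smooth. The preimage of the singular matrices is a simple normal crossings divisor $E_1+\dots+E_d$, with $E_r$ lying over the locus of corank at least $r$. Along $E_r$ the determinant has order $r$ and the Jacobian has order $r^2-1$. Near a matrix of corank $r$, the modification is the product of $\widetilde{\Mat}_r\to\Mat_r$ with a smooth variety.
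\end{lemma}
\begin{proof}
The last statement follows by taking the Schur complement of an invertible minor of size $d-r$. For the others, blow up the origin. On a standard chart, row and column operations bring the matrix into the form $t\cdot\operatorname{diag}(1,A')$. Here $t$ is the equation of the exceptional divisor, and $t$ and the entries of $A'\in\Mat_{d-1}$ are part of a coordinate system. The determinant is $\pm t^d\det A'$ and the Jacobian is $\pm t^{d^2-1}$. The remaining centres are those for $A'$, and we conclude by induction.
\end{proof}

By equivariance, we can pull this modification back along any map between two vector bundles of rank $d$. We apply it to the maps $\Phi$ on all graded pieces of the universal flag and obtain a projective morphism
\[\widetilde Y_\bd\to Y_\bd .\]
The stable locus of $\mathfrak p\times W$ is a $\bP$-torsor over $Y_\bd$ and is smooth over $\prod_i\Mat_{d_i}$. Hence $\widetilde Y_\bd$ is smooth, and it contains $W^\circ/P$ as the complement of a simple normal crossings divisor.

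\begin{lemma}\label{lem:group}
Let $H\subseteq G$ have index prime to $p$. After conjugation, there is a type $\bd$ such that $P^1\subseteq H\subseteq P$, where $P^1$ consists of the elements of $P$ whose diagonal blocks all have determinant $1$.
\end{lemma}
\begin{proof}
We may assume that $H$ contains all upper unitriangular matrices. Every $H$-stable subspace of $\FF_q^n$ then belongs to the standard full flag. Let $P$ be the stabilizer of these $H$-stable subspaces. Then $H$ lies in $P$, contains its unipotent radical and acts irreducibly on each graded piece.

Let $\overline H$ be the image of $H$ in $\prod_i\GL_{d_i}(\FF_q)$. Its intersection with the $i$-th factor is normal in $\overline H$ and contains the unitriangular group of that factor. In particular it contains all maps $x\mapsto x+\xi(x)v$ with $\xi(v)=0$, where $v$ is the first basis vector. By normality the same holds for all $\overline H$-translates of $v$, and by irreducibility these contain a basis. So the intersection contains all elementary matrices in that basis, and hence $\SL_{d_i}(\FF_q)$.
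\end{proof}

\begin{theorem}\label{thm:log}
Let $H\subseteq G$ have index prime to $p$. Then $W/H$ has a projective resolution which is an isomorphism over $W^\circ/H$, and in which the complement of this open set is a simple normal crossings divisor.
\end{theorem}
\begin{proof}
Choose $P$ as in Lemma \ref{lem:group}. The cover $W^\circ/H\to W^\circ/P$ is \'etale and Galois. Its group is a quotient of $(\FF_q^\times)^\ell$, so has order prime to $p$. Let $Y'$ be the normalization of $\widetilde Y_\bd$ in this cover. Since $W/H$ is the normalization of $W/P$ in the same cover, we get a projective birational morphism $Y'\to W/H$.

By Abhyankar's lemma, $Y'$ with its boundary is Kummer log \'etale over $\widetilde Y_\bd$, and thus log regular. A log regular variety has a resolution by log blow-ups \cite{Niziol}. These are projective and do not change the interior. After further blowing up boundary strata, the boundary has simple normal crossings.
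\end{proof}

\subsection{Discrepancies}\label{sec:disc}
From now on $\bd=(n)$ and $m\ge2$, and we write $\widetilde Y=\widetilde Y_\bd$. The variety $X$ is normal and $\mathbb Q$-factorial, and $W\to X$ is \'etale in codimension one. Let $\omega=\bigwedge dw_{ij}$. Its power $\omega^{\otimes(q-1)}$ is $G$-invariant and trivializes $(q-1)K_X$.

Let $D\subseteq Y$ be the divisor $\det\Phi=0$. It is nonempty, since it contains $N_n$. It is reduced and irreducible, since this holds for the determinant hypersurface. Its image in $X$ has codimension $m$.

\begin{proposition}\label{prop:disc}
With $a$ as in \eqref{eq:a}, we have $K_Y=\pi^*K_X+aD$. The divisor $E_r\subseteq\widetilde Y$, when nonempty, has log discrepancy $r(r+a)$ over $X$.
\end{proposition}
\begin{proof}
Let $\Omega=\bigwedge dA_{ij}\wedge\bigwedge ds_{ij}$ on $\Mat_n\times W$, and let $\theta=(\det g)^{-n}\bigwedge dg_{ij}$ be the invariant volume form of $\GL_n$. Consider the \'etale map
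\[\GL_n\times W\to\Mat_n\times W,\qquad (g,w)\mapsto\bigl(g(g^{(q)})^{-1},\,gw\bigr).\]
Since $d(g^{(q)})=0$, we have $dA=dg\cdot(g^{(q)})^{-1}$. Therefore
\[\Omega=(\det g)^{m-n(q-1)}\,\theta\wedge\omega,\qquad \det A=(\det g)^{1-q},\]
and hence
\[(\theta\wedge\omega)^{\otimes(q-1)}=(\det A)^{m-n(q-1)}\,\Omega^{\otimes(q-1)}.\]
The stable locus of $\Mat_n\times W$ is a $\GL_n$-torsor over $Y$, whose relative canonical bundle is trivialized by $\theta$. Thus the divisor of $\omega^{\otimes(q-1)}$ on $Y$ is $(q-1)aD$. By Lemma \ref{lem:coll}, the discrepancy of $E_r$ is then $r^2-1+ra$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:crep}]
The divisor $E_1$ is the strict transform of $D$ and has discrepancy $a$. If $a\ge-1$, all $E_r$ with $r\ge2$ have discrepancy at least $1$. Since $\widetilde Y$ is a log resolution, the four properties in a) and b) are equivalent to $a\ge-1$, $a>-1$, $a\ge0$ and $a>0$, respectively.

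By purity of the branch locus, $X$ is singular at $o$. Since $X$ is $\mathbb Q$-factorial, every resolution has an exceptional divisor. A crepant resolution therefore forces $X$ to be canonical and not terminal, that is, $a=0$. Conversely, $Y$ is crepant if $a=0$. Its Euler characteristic is given by Proposition \ref{prop:moments}, with $n+m-1=nq-1$.

For uniqueness, let $\pi':Y'\to X$ be a projective crepant resolution. Its exceptional divisors are exactly the exceptional divisors over $X$ of discrepancy $0$. Thus $Y'$ and $Y$ are isomorphic in codimension one, and $\pi'$ contracts only the transform $D'$ of $D$. As $X$ is $\mathbb Q$-factorial, some multiple of $D'$ is relatively ample. This multiple is negative, since $\pi'_*\OO(iD')=\OO_X$ for $i\ge0$. The same applies to $Y$, so both resolutions equal $\operatorname{Proj}\bigoplus_{i\ge0}\pi_*\OO_Y(-iD)$.
\end{proof}

\subsection{The stringy motive}\label{sec:stringy}
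Assume that $a>-1$. We work in the completed Grothendieck ring with $\LL^{1/(q-1)}$ adjoined, and put
\[b=\LL^a,\qquad (u)_r=\prod_{i=0}^{r-1}(1-\LL^iu).\]
Let $E_J^\circ$ be the set of points lying on the $E_i$ with $i\in J$ and on no others. We define the \emph{weighted class} of a constructible set $C\subseteq\widetilde Y$ as
\begin{equation}\label{eq:weighted}
\sum_J[C\cap E_J^\circ]\prod_{i\in J}\frac{\LL-1}{\LL^{i^2}b^i-1}.
\end{equation}
By Proposition \ref{prop:disc} and the formula for stringy motives in terms of a log resolution \cite[Section 2.2]{Yopen}, $\Mst(X)$ is the weighted class of $\widetilde Y$. Likewise, $\Mst(X)_o$ is the weighted class of the fibre over $o$. We use the same terminology on $\widetilde{\Mat}_r$.

\begin{lemma}\label{lem:fibre}
The fibre of $\widetilde{\Mat}_r$ over $0$ has weighted class $c_r=(\LL)_r/(\LL b)_r$.
\end{lemma}
This is a motivic form of the classical integral of a power of the determinant, see \cite{Igusa}.
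\begin{proof}
Call the weighted class $c_r'$, so that $c_0'=1$. Let $u_i$ be the class of the set of $r\times r$ matrices of corank $i$. The fibre over $0$ is $E_r$, which maps to $\mathbb P(\Mat_r)$. Over the locus of corank $i$ this map is Zariski locally trivial, with fibre that of $\widetilde{\Mat}_i$ over $0$. Hence
\[(\LL^{r^2}b^r-1)\,c_r'=\sum_{i<r}u_ic_i' .\]
The factor on the left is invertible, so this recursion determines the $c'_r$.

Counting matrices together with a $j$-dimensional subspace of the kernel gives
\[\sum_i\gb{i}{j}u_i=\gb{r}{j}\LL^{r(r-j)}.\]
Lemma \ref{lem:interp}, with $f(T)=(\LL)_r\LL^{r^2}T^r$, now gives $\sum_{i\le r}u_ic_i=\LL^{r^2}b^rc_r$. As $u_r=1$, the $c_r$ satisfy the same recursion.
\end{proof}

\begin{lemma}\label{lem:origin}
As a set, $\pi^{-1}(o)=N_n$.
\end{lemma}
\begin{proof}
Given a point of $Y$, choose a map from the spectrum of a discrete valuation ring $R$ which sends the closed point to it and the generic point to $W^\circ/G$. After extending $R$, we may assume that $\lambda$ is defined over its fraction field. By Lemma \ref{lem:lattice}, the module $M$ is then a lattice in $R^n$, generated by the columns of the matrices $w^{(q^i)}$.

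Let $t$ be a uniformizer. The point lies over $o$ if and only if $w\equiv0\bmod t$. In that case $\varphi^i(M)\subseteq t^{q^i}R^n\subseteq tM$ for large $i$, so $\varphi$ is nilpotent on $M/tM$. Conversely, if $\varphi^i(M)\subseteq tM$, then $w^{(q^i)}\equiv0\bmod t$, and so $w\equiv0\bmod t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:st}]
On $Y_n^{(r)}$, the map $\Phi$ can be put in normal form Zariski locally by choosing bases of $F^*M$ and $M$. So $\widetilde Y\to Y$ is locally trivial over this stratum, compatibly with the divisors $E_i$. The two lemmas give
\[\Mst(X)=\sum_r[Y_n^{(r)}]\,c_r,\qquad \Mst(X)_o=\sum_r[N_n^{(r)}]\,c_r .\]
Consider the polynomial
\[f(T)=(1-\LL^m)\prod_{i=1}^{n-1}(1-\LL^{m+i}T).\]
For $0\le j\le n$ we have
\begin{align*}
f(\LL^{-j})&=\prod_{e=m-j+1}^{m}(1-\LL^e)\prod_{e=m}^{m+n-j-1}(1-\LL^e)\\
&=(\LL)_j(\LL)_{n-j}\gb{m}{j}\gb{n-j+m-1}{n-j}.
\end{align*}
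By Proposition \ref{prop:moments}, Lemma \ref{lem:interp} applies to the classes $[N_n^{(r)}]$ with $f(T)$, and to the classes $[Y_n^{(r)}]$ with $\LL^nTf(T)$. We obtain
\[\Mst(X)_o=\frac{f(b)}{(\LL b)_n},\qquad \Mst(X)=\LL^nb\,\frac{f(b)}{(\LL b)_n}.\]
Now $\LL^nb=y^{-1}$ and $\LL^{-m}=y^{q-1}$. Therefore
\[\frac{(1-\LL^m)\LL^nb}{1-\LL^nb}=\LL^m\,\frac{1-y^{q-1}}{1-y},\qquad
\frac{1-\LL^{m+i}b}{1-\LL^ib}=\LL^m\,\frac{1-\LL^{n-i}y^q}{1-\LL^{n-i}y}.\]
Multiplying these gives the stated formulas. The duality follows from the identity
\[Z_n(L^{-1},y^{-1})=y^{1-n(q-1)}Z_n(L,y),\]
which can be checked factor by factor in \eqref{eq:Z}.
\end{proof}

\subsection{The mass formula}\label{sec:mass}
We take $k=\FF_Q$, $R=k[[t]]$ and $K=k((t))$, with $|t|=Q^{-1}$. Let $M_\rho$ be the \'etale module of $\rho$. Choose a basis $e_1,\dots,e_n$ of $M_\rho^+$, and let $A$ be the matrix of $\varphi$ in this basis. By definition, $|\det A|=Q^{-d(\rho)}$. The matrix $B$ with columns $\lambda(e_i)$ satisfies $B^{(q)}=BA$, so that
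\begin{equation}\label{eq:B}
(\det B)^{q-1}=\det A .
\end{equation}

\begin{proof}[Proof of Theorem \ref{intro:mass}]
Choose $m\ge2$ with $a>-1$ and put $y_m=Q^{-m/(q-1)}$. The form $\omega^{\otimes(q-1)}$ defines a measure $|\omega|$ on $(Y\setminus D)(K)$. We compute the volume of $Y(R)\setminus D(R)$ in two ways.

First we pull back to $\widetilde Y$. By Proposition \ref{prop:disc}, the residue disc of a point of $E_J^\circ(k)$ has volume
\[Q^{-mn}\prod_{i\in J}\frac{Q-1}{Q^{i(i+a)}-1}.\]
The total is $Q^{-mn}$ times the sum \eqref{eq:weighted} for $C=\widetilde Y$, with classes replaced by numbers of $k$-points. The computation in Section \ref{sec:stringy} applies with $\LL$ replaced by the real number $Q$. So the volume is $Z_n(Q,y_m)$.

On the other hand, a stable module over $R$ is the span of the iterates of its framing. By Lemma \ref{lem:lattice}, we thus have
\[Y(R)\setminus D(R)=\coprod_\rho\ \{s\in(M_\rho^+)^m:(M_\rho,s)\text{ is stable over }K\}\,/\,\Aut(\rho).\]
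There are countably many $\rho$, and $\Aut(\rho)$ acts freely on stable framings. The unstable framings form a proper Zariski closed subset of $M_\rho^m$, which has measure zero.

The map from the stable locus of $M_\rho^m$ to $Y_K$ is \'etale, since over $K^s$ it becomes $W^\circ\to W^\circ/G$. By \eqref{eq:B}, it pulls $\omega^{\otimes(q-1)}$ back to $(\det A)^m$ times the $(q-1)$-st power of the coordinate volume form of $(M_\rho^+)^m$. Hence the part indexed by $\rho$ has volume $y_m^{d(\rho)}/|\Aut(\rho)|$.

We conclude that the series in the theorem converges at $y_m$ to $Z_n(Q,y_m)$. In particular its coefficients are finite and its radius of convergence is positive. Since $y_m\to0$ as $m\to\infty$, the two power series agree.
\end{proof}

At the crepant value $m=n(q-1)$, the volume is $Q^{-mn}|Y(k)|$. This gives
\begin{equation}\label{eq:crepmass}
\sum_\rho\frac{Q^{-n\,d(\rho)}}{|\Aut(\rho)|}=\prod_{i=1}^n\frac{1-Q^{-(nq-i)}}{1-Q^{-i}},
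\end{equation}
a Gaussian binomial coefficient in $Q^{-1}$.

\section{Relation to previous works}\label{sec:prev}
The following special cases connect our formulas with earlier results and give independent checks of them.

\begin{example}
For $m=1$ there is one chart, so $Y\cong\AA^n$. A proper birational morphism from $\AA^n$ to the normal affine variety $X$ is an isomorphism. The coordinates on $Y$ are the coefficients of the relation expressing $w^{(q^n)}$ in terms of $w,w^{(q)},\dots,w^{(q^{n-1})}$. Up to sign, these are the invariants of Dickson \cite{Dickson}.

For $n=1$, the variety $X$ is the tame cyclic quotient of type $\frac1{q-1}(1,\dots,1)$. Then $Y$ is the total space of $\OO(1-q)$ on $\mathbb P^{m-1}$, which is crepant exactly for $m=q-1$.
\end{example}

\begin{example}
Let $n=2$ and $q=p$. A Sylow subgroup of $G$ has order $p$ and acts on $W$ with $m$ Jordan blocks of size two. For $m\ge2$, Yasuda \cite{Ycyclic, Ydisc} showed that the quotient by this subgroup is log canonical for $m\ge p-1$ and log terminal for $m\ge p$, and that both bounds are sharp. Theorem \ref{intro:crep} gives the same thresholds for $\GL_2(\FF_p)$.
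\end{example}

\begin{example}
For $n=q=2$ we have $G=S_3$. Representations $\rho$ correspond to \'etale cubic algebras over $K$, and $2d(\rho)$ is the valuation of the discriminant. Theorem \ref{intro:mass} reads
\[Z_2(Q,y)=\frac{1-Qy^2}{1-Qy}=1+y+\sum_{j\ge1}(Q-1)Q^{j-1}y^j .\]
The three summands count the unramified algebras, the totally ramified cubic fields and the algebras with a ramified quadratic factor. Formula \eqref{eq:crepmass} becomes $1+Q^{-1}+Q^{-2}$, which is the cubic case of Bhargava's mass formula \cite{Bhargava, Kedlaya}.
\end{example}

\begin{example}
In characteristic zero, the Euler characteristic of a crepant resolution of a linear quotient equals the number of conjugacy classes of the group. Yamamoto found wild counterexamples, see \cite[Section 4]{Yopen}. Theorem \ref{intro:crep} gives counterexamples in every positive characteristic. For $\GL_2(\FF_q)$ the Euler characteristic is $(2q-1)(q-1)$, while there are $q^2-1$ classes, and these numbers differ for $q>2$. For the simple group $\GL_3(\FF_2)$ acting on $\AA^9$, they are $10$ and $6$.
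\end{example}

\appendix
\section{An interpolation identity}\label{app}
Let $\Lambda$ be a commutative ring, let $L\in\Lambda$ be a unit and let $b\in\Lambda$. Assume that $1-L^i$ and $1-L^ib$ are invertible for $1\le i\le n$. The symbols $(u)_r$ and $\gb{r}{j}$ are formed with $L$, and $c_r=(L)_r/(Lb)_r$. The following is a form of the partial fraction expansion.

\begin{lemma}\label{lem:interp}
Let $u_0,\dots,u_n\in\Lambda$, and let $f\in\Lambda[T]$ have degree at most $n$. Suppose that
\[f(L^{-j})=(L)_j(L)_{n-j}\sum_r\gb{r}{j}u_r\qquad\text{for }0\le j\le n.\]
Then $\sum_ru_rc_r=f(b)/(Lb)_n$.
\end{lemma}
\begin{proof}
Lagrange interpolation at $1,L^{-1},\dots,L^{-n}$ gives
\[f(b)=\sum_{j=0}^nf(L^{-j})\prod_{\substack{0\le i\le n\\ i\ne j}}\frac{1-L^ib}{1-L^{i-j}}.\]
The denominator of the $j$-th term is $(-1)^jL^{-j(j+1)/2}(L)_j(L)_{n-j}$. Put
\[\gamma_0=1,\qquad \gamma_j=(-1)^jL^{j(j+1)/2}\,\frac{1-b}{1-L^jb}\quad(j\ge1).\]
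Dividing by $(Lb)_n$, we find that every polynomial of degree at most $n$ satisfies
\begin{equation}\label{eq:pf}
\frac{f(b)}{(Lb)_n}=\sum_{j=0}^n\gamma_j\,\frac{f(L^{-j})}{(L)_j(L)_{n-j}}.
\end{equation}
The $\gamma_j$ do not depend on $n$. Applying \eqref{eq:pf} with $r$ in place of $n$ to the constant polynomial $(L)_r$ gives $c_r=\sum_j\gamma_j\gb{r}{j}$. Multiplying by $u_r$, summing over $r$ and using \eqref{eq:pf} once more proves the lemma.
\end{proof}

\end{document}
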